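\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lift}{lift}
\DeclareMathOperator{\diag}{diag}

\title{Logarithmic Slack Suffices for Ordinal Maximin-Share Allocation of Goods and Bads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $1$-out-of-$d$ maximin share of an agent is the value she can secure by splitting the objects into $d$ bundles and taking the worst one. We prove that $n$ agents with additive valuations can always receive these shares simultaneously, with $d=n+O(\log n)$ for goods and $d=n-O(\log n)$ for bads. The best previous bounds were $n+O(\log^2 n)$ and $n-\tilde O(n^{2/3})$, respectively.

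The proof rounds the uniform fractional allocation and repairs the errors by exchanges, in which an agent trades one large object for many small ones or conversely. The exchanges are selected by a random walk on the logarithms of prices, and the prices are selected by a fixed-point argument.
\end{abstract}

\section{Introduction}

Consider a finite set $O$ of indivisible objects and $n\ge2$ agents, where agent $i$ has an additive valuation $V_i$. The objects are \emph{goods} if all values are non-negative, and \emph{bads} if all values are non-positive.

\begin{definition}
The \emph{$1$-out-of-$d$ maximin share} (MMS) of agent $i$ is the maximum, over all partitions of $O$ into $d$ possibly empty bundles $B_1,\dots,B_d$, of $\min_k V_i(B_k)$. A \emph{$1$-out-of-$d$ MMS allocation} is a partition of $O$ among the $n$ agents in which every agent gets at least this value.
\end{definition}

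The notion is due to Budish \cite{Budish}. The natural choice $d=n$ cannot always be attained, so one takes $d>n$ for goods and $d<n$ for bads. This paper asks how small the slack $|d-n|$ can be.

\subsection{Ordinal guarantees with logarithmic slack}

Aigner-Horev and Segal-Halevi \cite{AS} used envy-free matchings to attain $d=2n-2$ for goods. This was lowered to $\lfloor 3n/2\rfloor$ \cite{HSS}, to $4\lceil n/3\rceil$ \cite{AGST}, to $n+O(\sqrt{n\log n})$ \cite{EG}, and then by Feige and Grinberg \cite{FG} to $n+O(\log^2n)$. In the other direction, Farhat \cite{Farhat} showed that a slack of $\Omega(\log^* n)$ is sometimes needed. Our first result removes a logarithmic factor from the upper bound. Throughout, $\log$ has base $2$.

\begin{theorem}\label{thm:goods}
There is an absolute constant $C$ such that every instance with goods and $n$ additive agents has a $1$-out-of-$d$ MMS allocation for every $d\ge n+C\log n$.
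\end{theorem}

Applying the theorem to a subset of the agents gives the following.

\begin{corollary}
Any prescribed set of at most $n-C\log n$ of the $n$ agents can be given their full $1$-out-of-$n$ MMS of the goods.
\end{corollary}

For bads, the bound $\lfloor 2n/3\rfloor$ of \cite{AS} was raised to $\lfloor 3n/4\rfloor$ \cite{HSSchores}, to $\lfloor 9n/11\rfloor$ \cite{GHS}, and then by Lin, Wu and Zhou \cite{LWZ} to $n-\tilde O(n^{2/3})$. Our argument covers this case too.

\begin{theorem}\label{thm:bads}
There is an absolute constant $C$ such that every instance with bads and $n$ additive agents has a $1$-out-of-$d$ MMS allocation for every $1\le d\le n-C\log n$.
\end{theorem}

Both theorems hold for any number of objects. They are existence results, and the constants are large.

\subsection{Outline of the proof}

One may assume that all agents rank the objects in the same order. If every agent takes each bundle of her MMS partition with equal probability, then all objects are used equally. We must round this fractional choice while nearly preserving the demand for every prefix of the order. A direct rounding loses $O(\log n)$ bundles in each of $O(\log n)$ ranges of object sizes.

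To avoid paying for each range separately, we pass errors between ranges. Fix a small object, a large object and an integer $x$. Either many agents weakly prefer $x$ copies of the small object to the large one, or almost all agents prefer the large one. In both cases some agents accept an exchange between the two. If the prices of the two objects have ratio close to $x$, the exchange is almost free in either direction. We use many such exchanges to scatter each error into small pieces, whose rounding errors largely cancel.

Section~\ref{sec:round} proves the rounding lemma that provides this cancellation. Section~\ref{sec:plans} finds an inexpensive plan of exchanges for any given prices, and Section~\ref{sec:execute} carries out a plan. Section~\ref{sec:fair} chooses the prices and proves the two theorems. The sources of the techniques are discussed in Appendix~\ref{sec:related}. Below, $C$ denotes an absolute constant that may change from line to line.

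\section{Rounding with small prefix errors}\label{sec:round}

Let $\Omega$ be a finite set of \emph{options}, partitioned into \emph{groups}, and let $z^0\in[0,1]^\Omega$ sum to $1$ on every group. A \emph{rounding} is a vector $Z\in\{0,1\}^\Omega$ that sums to $1$ on every group.

\begin{definition}
A \emph{list of order $k$}, for an integer $k\ge0$, is a sequence of vectors $a_1,\dots,a_N\in[-2^{-k},2^{-k}]^\Omega$, called \emph{tests}, with positive weights $w_1,\dots,w_N$ of sum at most $1$. With $a_0:=0$, the \emph{mass} of an option $o$ in the list is $\sum_{j=1}^N|a_j(o)-a_{j-1}(o)|$.
\end{definition}

\begin{lemma}\label{lem:round}
Consider finitely many lists. Suppose that, for every $k$, each option has total mass at most $1$ in the lists of order $k$. Then there is a rounding $Z$ such that every test $a_j$ of every list of order $k$ satisfies
\[
|a_j\cdot(Z-z^0)|\le C\,2^{-k/3}\bigl(1+\log(1/w_j)\bigr).
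\]
\end{lemma}

The proof combines the interval merging of Bohus \cite{Bohus} with the spectral potential of Guo, Fang and Lu \cite{GFL}, in a form close to that of Bansal \cite{Bansal}.

\begin{proof}
Write each list of order $k$ as a sum of lists of orders $k'\ge k$, where the list of order $k'$ retains the options with $2^{-k'-1}<\max_j|a_j(o)|\le2^{-k'}$. Now each option has total mass at most $k+1$ in order $k$, and mass more than $2^{-k-1}$ in each list of order $k$ in which it occurs. It suffices to prove the bound $C(k+1)^42^{-k/2}(1+\log(1/w_j))$ for the new lists. For a list of order $k$ put
\[
\theta:=100(k+1)^3,\qquad \beta:=2^{k/2}/\theta,\qquad \mu:=2^{k+1}\theta .
\]
We move a vector $z$, starting at $z^0$. An option is \emph{alive} if $0<z_o<1$. Let $r$ be the number of alive options, and for each list let $S$ be the set of alive options occurring in it.

\textbf{Marks.}
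Each list has a set of \emph{marks}, initially $\{0,\dots,N\}$. Each test points to a mark, initially its own index. Suppose two consecutive marks $b<b'$ satisfy
\[
\sum_{o\text{ alive}}\ \sum_{b<j\le b'}|a_j(o)-a_{j-1}(o)|<\theta .
\]
Then we delete one of them and redirect its tests to the other. Mark $0$ is never deleted, and mark $N$ is deleted only if the other mark is $0$. If neither mark is $0$ or $N$, we delete the one with less total weight pointing to it. Thus the number $r_j$ of redirections of test $j$ never exceeds $2+\log(1/w_j)$. When no deletion is possible, all lists together have at most $\sum_k r(k+1)/\theta\le r/50$ non-zero marks.

A list is \emph{large} if it has a non-zero mark, and \emph{small} otherwise. A small list has $|S|<\mu$. A small list with $|S|\le100$ is \emph{retired} and ignored from then on.

\textbf{The potential.}
If test $j$ points to $b$, put $c_j:=a_j-a_b$. For each list define
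\[
W:=\sum_{j,\pm}\frac{w_j}{2}\exp\Bigl(\pm\beta\,a_j\cdot(z-z^0)+\frac1\theta\sum_o|c_j(o)|z_o(1-z_o)-r_j\Bigr).
\]
A redirection does not increase $W$. Define a matrix on the alive options by $M:=M_0+M_1$, where
\[
M_0:=\frac{\one\one^{\top}}{8|\Omega|}+\sum_{\text{large}}\frac2\mu\diag(\one_S),
\qquad
M_1:=\sum_{\text{small}}\frac{W}{\mu^2}\one_S\one_S^{\top}.
\]
An option occurs in at most $(k+1)2^{k+1}$ lists of order $k$, so $\|M_0\|\le1/4$. All entries of $M$ are positive, so its top eigenvalue $\lambda$ is simple. Fix $T\ge3$ such that $2^T$ exceeds the number of lists by at least $1$. We maintain
\[
\Psi:=\sum_{\text{large}}W^T+(\lambda-1)_+^T+\frac1{|\Omega|}\sum_oz_o(1-z_o)\le2^T .
\]
This holds initially. It implies $\lambda\le3$, so $W\le2$ for large lists and $W\le3\mu^2$ for small ones. The potential does not increase when we remove dead options from $M$, redirect tests, or retire a list. Nor does it increase when a list becomes small, since then $(W/\mu^2)\one_S\one_S^\top\preceq(2/\mu)\diag(\one_S)$.

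When a list retires we therefore have $\beta|a_j\cdot(z-z^0)|\le\ln(6\mu^2/w_j)+r_j$. Afterwards $a_j\cdot z$ changes by at most $100\cdot2^{-k}$. This gives the required bound, since all lists retire once no option is alive.

\textbf{Progress.}
Perform all possible deletions and retirements, and suppose $r>0$. With the marks and the sets $S$ fixed, minimise $\Psi$ over the $z\in[0,1]^\Omega$ that preserve the dead coordinates, the group sums, and $a_b\cdot z$ for all marks $b$. We claim that a further option is dead at the minimiser. Repeating this step then proves the lemma.

Suppose not. Consider directions $h$ supported on the alive options that preserve the above quantities, and let primes denote derivatives along $h$. Require also $W'=0$ for every large list. A group with an alive option has at least two, so these are at most $r/2+r/50+r/50$ linear conditions.

If $\lambda\le1$, the middle term of $\Psi$ vanishes to second order. If $\lambda>1$, let $v$ be the unit top eigenvector. Since small lists have $|S|>100$,
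\[
\operatorname{tr}M_1\le\one^\top M_1\one/100\le\lambda r/100 .
\]
Hence at most $r/25$ eigenvalues of $M_1$ exceed $\lambda/4$, and at most $r/25$ eigenvalues of $M$ exceed $\lambda/2$. Require $M'v$ to be orthogonal to the corresponding eigenvectors of $M$. Then $\lambda'=0$, and the second-order perturbation formula gives
\[
\lambda''\le v^\top M''v+\frac4\lambda\|M'v\|^2
\le\sum_{\text{small}}\frac{(\one_S\cdot v)^2}{\mu^2}\Bigl(W''+4\frac{(W')^2}{W}\Bigr).
\]
For the last step, write $M_1=U^\top U$, where $U$ has rows $\sqrt W\one_S^\top/\mu$. Then $\|U\|^2\le\lambda$, and $M'v$ is $U^\top$ applied to the vector with entries $W'(\one_S\cdot v)/(\mu\sqrt W)$.

In both cases the permitted directions form a space $H$ of dimension greater than $r/5$. On $H$ we have $a_j\cdot h=c_j\cdot h$. So an exponent in $W$ has second derivative $-(2/\theta)\sum_o|c_j(o)|h_o^2$ and first derivative $g\cdot h$, where
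\[
g_o=\pm\beta c_j(o)+|c_j(o)|(1-2z_o)/\theta,
\qquad
g_o^2\le\frac{8|c_j(o)|}{\theta^2}\le\frac1{25}\cdot\frac{2|c_j(o)|}{\theta}.
\]
Apply Cauchy--Schwarz to $(W')^2/W$. It follows that $\Psi''$ is at most $-2\|h\|^2/|\Omega|$ plus a non-negative combination of the forms $5(g\cdot h)^2-(2/\theta)\sum_o|c_j(o)|h_o^2$. That is,
\[
\Psi''\le h^\top Gh-\sum_o\gamma_oh_o^2,\qquad\text{with } G\succeq0,\quad\gamma_o>0,\quad G_{oo}\le\gamma_o/5 .
\]
After rescaling the coordinates so that all $\gamma_o=1$, the trace of $G$ is at most $r/5<\dim H$. Hence some $h\in H$ has $\Psi''<0$, contradicting minimality.
\end{proof}

\section{Exchanges and plans}\label{sec:plans}

In this section and the next, the objects are the \emph{positions} $1,\dots,m$, and the instance is \emph{ordered}: $V_i(1)\ge\dots\ge V_i(m)$ for all $i$. Every agent $i$ has a fixed partition $\cB_i$ of the objects into $D$ bundles. Agents may hold multisets of positions. These are valued additively and identified with vectors in $\mathbb R^m$, with unit vectors $\one_j$. Put
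\[
\kappa:=1/64,\qquad\eta:=\kappa/(2nm^2),\qquad Q:=\lceil\log(1/\eta)\rceil=O(\log(nm)).
\]
A \emph{price vector} is a non-increasing $p\in\mathbb R^m$, positive for goods and negative for bads, with $\eta\le|p_j|\le\kappa$ and $\sum_j|p_j|\le\kappa D$. The price vectors form a compact convex set $P$. A \emph{size vector} is $u=|p|$ for some $p\in P$.

\subsection{Atoms, nodes and links}

For an integer $e\ge7$ and an interval $I$ of positions, let
\[
w_e(I):=\frac1D\sum_i\sum_{B\in\cB_i}\bigl\lfloor|B\cap I|/2^{e-7}\bigr\rfloor .
\]
This is superadditive in $I$ and non-increasing in $e$. For each \emph{scale} $e\in\{-Q,\dots,Q\}$ we define a partition $\cP_e$ of the positions into intervals, called \emph{atoms}. For $e<7$ the atoms are singletons. For $e\ge7$, start from $\cP_{e-1}$ and keep merging two adjacent intervals whose union has $w_e<1$, until no such pair remains. Thus every atom that is not a singleton has $w_e<1$, and for $e\ge7$ any two adjacent atoms together have $w_e\ge1$.

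A \emph{node} of scale $e$ and \emph{height} $a\ge0$ is the union of the atoms of $\cP_e$ numbered $(k-1)2^a+1,\dots,k2^a$ for some $k$, provided that it does not contain position $m$. Nodes of different scales are regarded as different, and \emph{subnodes} always have the same scale. For a node $A$ let $\tp(A):=\min A$ and $\en(A):=\max A+1$. If $e\ge7$ and $a\ge1$, then $w_e(A)\ge2^{a-1}$. The \emph{range} of $A$ is the interval
\[
[h-a,\ h-a/2],\qquad\text{where }h:=\log|A|+3e .
\]

\begin{definition}
A \emph{link} $\ell$ consists of a \emph{fine node} $F$ of scale $e\ge10$ and height $a\ge84$, a \emph{coarse node} $G$ of scale $e'\ge10$ and height $a'\ge84$, and an integer $x$ with $2\le x\le2^{e-e'+3}$. The ranges of $F$ and $G$ must intersect. Let
\[
N_\ell:=\{i: x\,V_i(\tp F)\ge V_i(\tp G)\}.
\]
The link is \emph{splitting} if $|N_\ell|\,|G|/D\ge x^22^{e'+a'/4}$, and \emph{merging} otherwise. Its vector is
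\[
\dv_\ell:=x\one_{\tp F}-\one_{\en G}\quad\text{if splitting},\qquad
\dv_\ell:=\one_{\tp G}-x\one_{\en F}\quad\text{if merging}.
\]
The two positions in $\dv_\ell$ are its \emph{fine endpoint} $f_\ell$ and its \emph{coarse endpoint} $g_\ell$.
\end{definition}

Note that $x\le2^{e-7}\le m$, because $w_e(F)>0$. Each link describes an \emph{exchange}. For a splitting link, an agent in $N_\ell$ gives up one object in $G$ and takes $x$ copies of $\tp F$. For a merging link, an agent outside $N_\ell$ gives up $x$ objects in $F$ and takes one copy of $\tp G$. In both cases her value does not decrease, and for every $p\in P$ the price of her multiset increases by at most $p\cdot\dv_\ell$.

The next lemma lets many links share the same willing agents.

\begin{lemma}\label{lem:agents}
There are sets of agents $N(A,x)$, indexed by nodes $A$ and integers $x\ge1$, such that for every link $\ell$ as above:

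(a) If $\ell$ is splitting, then $N(G,x)\subseteq N_\ell$ and $|N(G,x)|\,|G|/D\ge x^22^{e'+a'/4}$.

(b) If $\ell$ is merging, then $N(F,1)\cap N_\ell=\emptyset$, and the agents of $N(F,1)$ contribute at least $2^{a-2}$ to $w_e(F)$.
\end{lemma}

\begin{proof}
\textbf{Part (a).} For fixed $G$ and $x$ the sets $N_\ell$ are nested, since the instance is ordered. Take the smallest one that belongs to a splitting link.

\textbf{Part (b).} As the ranges intersect, $|F|/|G|\le2^{a-a'/2-3(e-e')}$. So a merging link has
\[
|N_\ell|\,|F|/D\le x^2\,2^{a+e-4(e-e')-a'/4}\le2^{a+e-9}/x^2 .
\]
One agent contributes at most $|F|/(2^{e-7}D)$ to $w_e(F)$, so $N_\ell$ contributes at most $2^{a-2}/x^2$. For fixed $F$ and $x$ the sets $N_\ell$ are again nested. Hence their union over all merging links with fine node $F$ contributes at most $2^{a-2}\sum_{x\ge2}x^{-2}\le2^{a-2}$. Let $N(F,1)$ be the complement of this union.
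\end{proof}

\subsection{Plans and their cost}

For each \emph{class} $q\in\{1,\dots,Q\}$ put
\[
\delta_q:=2^{-\lfloor q/2\rfloor},\qquad S_q:=\lceil2^{q/12}\rceil+q+5,\qquad\varepsilon_q:=q\,2^{-q/6}.
\]
Let $a_0\ge84$ be an absolute constant, to be fixed at the end of Section~\ref{sec:execute}.

Given a size vector $u$, the \emph{shadow} of a node $A$ is the closed interval between $\log u_{\tp A}$ and $\log u_{\en A}$. Denote its length by $\len(A)$. A node of scale $e$ and height $a$ is \emph{$q$-tame} if its shadow lies in $[-e-q-1,-e-q+2]$ and $\len(A)\le2\delta_q$. It is \emph{$q$-admissible} if, in addition, $e\ge10$ and $a\ge a_0q$.

Fix functions $\chi_q(A,u)\in[0,1]$, continuous in $u$, that vanish when $A$ is not $q$-tame and equal $1$ when the shadow lies in $[-e-q,-e-q+1]$ and $\len(A)\le\delta_q$.

From now on each link carries two labels: a class, and a designation of one of its nodes as the \emph{source} and the other as the \emph{target}.

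\begin{definition}
A \emph{plan} assigns a weight $y_\ell\ge0$ to every labelled link. It is \emph{valid for $u$} if the following hold for the links of each class $q$.
\begin{itemize}
\item[(P1)] If $y_\ell>0$, then both nodes of $\ell$ are $q$-admissible, and its \emph{mismatch} $|\log(x\,u_{f_\ell}/u_{g_\ell})|$ is at most $4\delta_q$.
\item[(P2)] Each node is the source of weight at most $1$ and the target of weight at most $2$.
\item[(P3)] Let $A$ be a node and $J$ an open interval of length $2\delta_q$. At most a fraction $100\delta_q/S_q$ of the weight with source $A$ has its target endpoint at a position $j$ with $\log u_j\in J$.
\end{itemize}
\end{definition}

Let $Y_q(A)$ be the total weight of the class-$q$ links whose source is a subnode of $A$, including $A$ itself. For $p\in P$ put
\[
\Delta_j(p):=\frac{p_j-p_{j+1}}{\max(u_j,u_{j+1})},\qquad
\Delta_A(p):=\sum_{j\in A}\Delta_j(p),\qquad
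\Gamma(p):=\sum_{j<m}\Delta_j(p)+\frac{|p_1|}{u_1}+\frac{|p_m|}{u_m}.
\]
These are non-negative and linear on $P$. The \emph{cost} of a plan is
\[
\cost(u,y;p):=\Gamma(p)+\sum_{q}\varepsilon_q\Bigl[\sum_A\chi_q(A,u)\bigl(1-Y_q(A)\bigr)_+\Delta_A(p)
+\sum_{\ell\text{ of class }q}y_\ell\frac{p\cdot\dv_\ell}{u_{g_\ell}}\Bigr].
\]
The first sum in the brackets will pay for rounding errors in nodes with too few links, and the second for the exchanges themselves.

\subsection{Existence of an inexpensive plan}

\begin{theorem}\label{thm:plan}
For every $p\in P$ there is a plan $y$, valid for $u=|p|$, with $\cost(u,y;p)\le Ca_0Q$.
\end{theorem}

The proof uses the following lemma. It says that a set of large logarithmic measure contains a point with many well-scattered integer multiples or submultiples in the set.

\begin{lemma}\label{lem:walk}
Let $\delta=\delta_q$ and $S=S_q$. Consider finitely many disjoint open intervals, in any linear order, each of length at most $2\delta$ and of total length more than $4S$. Then some interval contains a point $\zeta$ with the following property. There is a random point $\zeta'=\zeta\pm\log x$, with $x\ge2$ an integer, that always lies in an earlier interval, and that lies in any fixed interval of length $6\delta$ with probability at most $100\delta/S$.
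\end{lemma}

\begin{proof}
Let $(X_k)_{k\in\mathbb Z}$ be a two-sided random walk with $X_0=0$ and independent steps $\log\lceil2^\xi\rceil$, where $\xi$ is uniform on $[S,2S]$. The steps lie in $[S,2S]$, and each $|X_k|$ is the logarithm of an integer. Let $f(\zeta,X)=1$ if $\zeta$ lies in one of the intervals and no point $\zeta+X_k$ lies in an earlier one, and let $f(\zeta,X)=0$ otherwise.

Write $X^{(k)}_j:=X_{j+k}-X_k$. A walk meets each interval at most once, so $\sum_kf(\zeta+X_k,X^{(k)})\le1$. Integrate over $\zeta\in[0,2S)$ and take expectations. Since $X^{(k)}$ has the same law as $X$, we get
\[
2S\ge\mathbb E\int_{\mathbb R}f(\zeta,X)\,\bigl|\{k:\zeta+X_{-k}\in[0,2S)\}\bigr|\,d\zeta\ge\int_{\mathbb R}\Pr[f(\zeta,X)=1]\,d\zeta .
\]
So, from some point $\zeta$ of the intervals, the walk meets an earlier interval with probability at least $1/2$. Condition on this event, and let $\zeta'$ be the visit to the earliest interval met.

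Let $J$ have length $6\delta$. A step differs from $\xi$ by at most $2^{1-S}\le\delta$, so from any starting point it lands in $J$ with probability at most $7\delta/S$. In each direction, the starting points from which $J$ can be reached in one step lie in an interval of length $S+6\delta\le2S$, which the walk visits at most three times. Thus the walk visits $J$ at a non-zero time with probability at most $42\delta/S$. The conditioning at most doubles this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plan}]
Since $u=|p|$, we have $\Delta_A(p)\le\len(A)$ and $\Gamma(p)\le Q+2$. We treat each class $q$ separately, and bound its bracket by $C(S_q+a_0q)Q$. This suffices, because $\sum_q\varepsilon_qS_q<\infty$.

Disjoint $q$-tame nodes of one scale have total length at most $3$, and $q$-tame nodes have scale at least $5-q$. Hence the $q$-tame nodes that are not $q$-admissible have total length at most $Ca_0qQ$.

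\textbf{Construction.}
Process the $q$-admissible nodes by increasing length, breaking ties by increasing height. Make the current node $A$ a \emph{source} if none of its subnodes is a source yet, and some probability distribution on class-$q$ links with source $A$ has the following properties:
\begin{itemize}
\item It satisfies (P1) and (P3), with mismatches at most $2\len(A)$.
\item All its targets were processed before $A$ and are so far the target of weight less than $1$.
\end{itemize}
In that case, add this distribution to the plan. The resulting plan is valid.

The sources of one scale are disjoint, so all sources have total length at most $3Q$. A chosen link with source $A$ has $|p\cdot\dv_\ell|/u_{g_\ell}\le C\len(A)$. Hence the links contribute at most $CQ$ to the bracket.

Call a node \emph{saturated} if it ends up as the target of weight at least $1$. Each source sends weight $1$ to nodes that are no longer than itself, so the saturated nodes also have total length at most $3Q$. Nodes that contain a source contribute nothing. Call the remaining $q$-admissible nodes \emph{free}. It remains to bound their total length by $CS_qQ$.

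\textbf{Free nodes.}
For an integer $h$ and a residue $r$ modulo $4$, consider the free nodes whose range contains $h$ and whose scale is congruent to $r$. Let $E_{h,r}$ be the union of their shadows. The maximal ones among these nodes have shadows with disjoint interiors. We claim that $|E_{h,r}|\le4S_q$.

Otherwise, apply Lemma~\ref{lem:walk} to these interiors, in the order of processing. Let $A$ and $A'$ be the nodes whose shadows contain $\zeta$ and $\zeta'$. Take the one with the lower shadow as the fine node. Tameness gives $x\le2^{e-e'+3}$, and both ranges contain $h$, so we have a random link with source $A$. Its mismatch is at most $\len(A)+\len(A')\le2\len(A)$. The logarithmic size of its target endpoint is within $2\delta_q$ of $\zeta'$, which gives (P3). Finally, $A'$ precedes $A$ and is not saturated. So $A$ would have become a source, a contradiction.

Suppose a point lies in the interiors of the shadows of $k$ free nodes of one scale. These nodes are nested, and the largest has height more than $k$, so its range contains at least $k/2$ integers. All these ranges lie in $[0,4Q]$. Therefore
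\[
\sum_{A\text{ free}}\len(A)\le2\sum_{h=0}^{4Q}\sum_{r}|E_{h,r}|\le CS_qQ .\qedhere
\]
\end{proof}

\section{Carrying out a plan}\label{sec:execute}

We can only round sets of bounded size, so we allow parts of bundles. A \emph{run} of a bundle $B\in\cB_i$ is a set $B\cap I$, where $I$ is an interval of positions; its \emph{owner} is $i$. Runs of different bundles are regarded as different. We arrange the runs in groups. For bads, the runs of each agent form one group. For goods, the $D$ whole bundles of each agent form one group, and every other run is a group by itself.

\begin{definition}
An \emph{offer} assigns a weight $z_R\ge0$ to every run, with sum at most $1$ in each group. Its \emph{load} is $L(z):=\sum_Rz_R\one_R$. It is \emph{valid for $u$} if:
\begin{itemize}
\item[(O1)] Every run with $z_R>0$ has size $u(R):=\sum_{j\in R}u_j\le1/2$.
\item[(O2)] Every object of a bundle $B$ lies in runs of $B$ of total weight at most $2/D$.
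\item[(O3)] Every non-empty run of $B$ of size less than $2\kappa$ is contained in runs of $B$ of total weight at least $1/(4D)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:execute}
There are absolute constants $K$ and $a_0$ with the following property. Let a plan $y$ and an offer $z$ be valid for $u$. Then one can choose at most one run from each group, and replace each chosen run by a multiset of at most $m^2$ positions that its owner values at least as much, so that:

(a) The number of whole bundles chosen is within $C$ of their total weight in $z$.

(b) The sum $L$ of the multisets satisfies $p\cdot L\le p\cdot L(z)+K\cost(u,y;p)$ for all $p\in P$.
\end{theorem}

For the rest of this section $u,y,z$ are fixed, and only links with $y_\ell>0$ are considered. The constants $C$ do not depend on $K$ or $a_0$.

\subsection{Cells and segments}

\emph{Band $t$} consists of the positions with $2^{-t}\le u_j<2^{1-t}$, so $6\le t\le Q$. A \emph{$q$-cell} consists of the positions with $\log u_j\in[k\delta_q,(k+1)\delta_q)$, for an integer $k$. It is an interval within one band.

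The \emph{$q$-points} of band $t$ are the first positions of its $q$-cells, together with those first positions of atoms of $\cP_{t-q}$ that lie in the band. Every $(q-1)$-point is a $q$-point. Moreover, both endpoints of a class-$q$ link are $(q+1)$-points: an endpoint belonging to a node of scale $e$ starts an atom of $\cP_e$, and it lies in a band $t\le e+q+1$.

Fix a $q$-cell in band $t$. A node $A$ of scale $t-q$ is \emph{inner} if $\tp A$ and $\en A$ lie in the cell; then $\chi_q(A,u)=1$. An inner node is \emph{full} if $Y_q(A)\ge1/2$. A single atom is never full. Cut the cell into \emph{$q$-segments}, starting a new segment at the top of each minimal full node. Let $\mathcal U_q$ be the set of inner nodes that are not full, over all $q$-cells.

Each node of $\mathcal U_q$ lies within one segment. A segment contains at most four maximal nodes of $\mathcal U_q$ of any height $a$. To see this, group the atoms of $\cP_{t-q}$ into consecutive batches of $2^{a+1}$. Every batch that meets the segment, except the first and last such batch, is an inner node in which no segment starts, so it belongs to $\mathcal U_q$.

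Give weight $1/2$ to the first position of the cell. Give weight $4^{-a}/16$ to the top of every inner atom that starts later, where $a$ is the height of the maximal node of $\mathcal U_q$ containing it. By the previous paragraph, the weights in each segment sum to at most $1$.

\subsection{Decomposing a run}

We now transform the vector $\one_R$ of a run of size at most $1/2$. This is only bookkeeping; it does not change what any agent holds. To \emph{move} an amount $\alpha$ from $j$ to $j'$ means to add $\alpha(\one_{j'}-\one_j)$. An amount $\alpha$ at $j$ has size $|\alpha|u_j$.

\textbf{Pairing.}
In each band $t$, go through the classes $q=t,t-1,\dots,1$. At the start of class $q$ there are \emph{blocks} of $2^{t-q}$ objects of $R$, which span disjoint intervals. The whole amount of a block sits at the last $q$-point that is not after its last object. Initially every object is a block.

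In each $q$-segment, pair the blocks sitting there consecutively. An unpaired block becomes a \emph{loose amount} of class $q$. For $q=1$ there are no pairs, as $u(R)\le1/2$. Suppose a pair sits at $j\le j'$, and let $j''\le j'$ be the last $(q-1)$-point that is not after its last object. Move both blocks to $\max(j,j'')$, which is in the segment, and unite them. If $j''<j$, then move the new block on to $j''$; we call this a \emph{lift}. Let $\lift(\one_R)$ be the sum of the vectors added by lifts. Then $p\cdot\lift(\one_R)\ge0$ for all $p\in P$.

A lift in band $t$ and class $q$ stays within an atom $I$ of $\cP_{t-q+1}$. This atom is not a singleton, and it contains all $2^{t-q}$ objects of the second block. By (O2), the $z$-weighted number of such lifts in $I$ is at most $w_{t-q+1}(I)<1$. Summing over $q\ge2$, the weighted amount lifted past any position of band $t$ is at most $2^t$. Hence
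\begin{equation}\label{eq:lift}
\sum_Rz_R\;p\cdot\lift(\one_R)\le2\Gamma(p).
\end{equation}

\textbf{Scattering.}
Next go through the classes $q=1,\dots,Q$. In each $q$-segment, \emph{gather} all loose amounts of class $q$ at its first position. If the segment is the first in its cell, the gathered amount \emph{settles} there permanently.

Otherwise the segment starts at the top of a minimal full node $A$. Share the amount among the class-$q$ links whose source is a subnode of $A$, in the fractions $y_\ell/Y_q(A)\le2y_\ell$. Move each share to the source endpoint of its link, and carry it across the link: an amount $x\alpha$ at $f_\ell$ becomes an amount $\alpha$ at $g_\ell$, or conversely. This adds a multiple of $\dv_\ell$. The result is a loose amount of class $q+1$, located at a $(q+1)$-point. No node is $Q$-admissible, so everything eventually settles.

We decompose the vector $\dv_\ell$ of a class-$q$ link in the same way. Its two entries, which have size at most $C2^{-q}$, are treated as signed loose amounts of class $q+1$, and $\lift(\dv_\ell):=0$.

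\textbf{Size bounds.}
Pairing keeps every object in its band. Scattering in class $q$ changes sizes by a factor of at most $2^{5\delta_q}$, and $\sum_q\delta_q<\infty$. So the total size is always at most $C$. Each $q$-segment has at most one unpaired block, of size at most $2^{1-q}$, and each band has at most $1/\delta_q$ cells. Together with (P3) for class $q-1$, this shows that for every decomposed vector:
\begin{itemize}
\item[(S1)] The loose amounts of class $q$ in one $q$-segment have total size at most $C\delta_q$.
\item[(S2)] The amounts that settle in class $q$ in one band have total size at most $C2^{-q/12}$.
\end{itemize}

\subsection{One round of rounding}

\begin{lemma}\label{lem:oneround}
Consider options, groups and $z^0$ as in Section~\ref{sec:round}. Suppose each option $o$ carries a vector $v_o$, which is zero, a run of size at most $1/2$, or the vector of a link. Suppose some extra one-test lists of order $0$ are given, in which each option has total mass at most $2$. Then there is a rounding $Z$ with error at most $C$ on each extra list, and there are numbers $\Lambda_\ell$, such that for all $p\in P$,
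\[
p\cdot\sum_o(Z_o-z^0_o)\bigl(v_o+\lift(v_o)\bigr)\le\sum_\ell\Lambda_\ell\;p\cdot\dv_\ell+\sum_qE_q(p).
\]
Here $|\Lambda_\ell|\le C2^{-q/6}y_\ell/u_{g_\ell}$ for every link of class $q$, and
\[
E_q(p):=Cq2^{-q/36}\,\Gamma(p)+C2^{-q/6}\sum_{A\in\mathcal U_q}\Delta_A(p).
\]
If all non-zero $v_o$ are vectors of links of class $q_0$, then only classes $q>q_0$ appear on the right-hand side.
\end{lemma}

\begin{proof}
By construction, $v_o+\lift(v_o)$ equals the settled amounts minus the vectors added by three kinds of steps:
\begin{itemize}
\item[(i)] pairing (without lifts) and gathering, within segments;
\item[(ii)] moves to source endpoints;
\item[(iii)] crossings of links.
\end{itemize}
For each class $q$ and band $t$ form the following lists, with all amounts multiplied by $2^{-t}$.

For each $q$-segment, the first list consists of the prefix sums of the vector added there by steps (i). They are taken at the weighted positions, with the weights defined above. The second list has one test, the gathered amount. Different pairs move within non-overlapping intervals, so by (S1) both lists have entries at most $C\delta_q$ in absolute value. We give them order $\lfloor q/2\rfloor$.

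The third list, one for the whole band, consists of the prefix sums of the amounts settled in class $q$. It has at most $1/\delta_q$ tests, of equal weights. By (S2) we give it order $\lfloor q/12\rfloor$.

Each option has mass at most $C$ in the lists of each class. So, after dividing all lists by a constant, Lemma~\ref{lem:round} applies. We now bound the price of each part of the rounding error, using summation by parts.

The error from steps (i) in a segment has total zero. Its prefix sum vanishes on an atom that contains the last position of the cell. At any other position $j$ it is at most $C2^{t-q/6}(1+|\{A\in\mathcal U_q:j\in A\}|)$ in absolute value. Its price, summed over the segments, is therefore covered by $E_q(p)$.

The error in a gathered amount is at most $C2^{t-q/6}$. So steps (ii) in a minimal full node $A$ contribute at most $C2^{-q/6}\Delta_A(p)$. This is covered by $E_q(p)$, because both halves of $A$ belong to $\mathcal U_q$. Steps (iii) contribute $\sum_\ell\Lambda_\ell\dv_\ell$, and (P1) gives the stated bound on $\Lambda_\ell$.

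Finally, the settled amounts of class $q$ in band $t$ contribute at most $Cq2^{-q/36}\,2^t\max_{j\in\text{band }t}|p_j|$. Write each maximum as the smallest $|p_j|$ plus a sum of consecutive differences, and sum the geometric series in $t$. This gives $\sum_t2^t\max_{j\in\text{band }t}|p_j|\le4\Gamma(p)$, which completes the proof.
\end{proof}

\subsection{Performing the exchanges}

\begin{proof}[Proof of Theorem~\ref{thm:execute}]
\textbf{Roles and stocks.}
A \emph{role} is a tuple $(q,a,x,r)$ with $1\le q,a\le Q$, $1\le x\le m$, and $r$ a residue modulo $4$. Replace each run of positive weight by one copy per role, and share its weight in proportion to $2^{-q}a^{-2}x^{-2}$. Each copy gets a fraction of at least $2^{-q}a^{-2}x^{-2}/11$. Complete every group to weight $1$ by an option with vector zero.

A class-$q$ link \emph{draws on} the triple $(q,G,x)$ if it is splitting, and on $(q,F,1)$ if it is merging. Let $(q,A,x)$ be such a triple, where $A$ has scale $e$ and height $a$. Its \emph{stock} consists of the objects in $A$ of the chosen copies that have role $(q,a,x,e\bmod4)$ and an owner in $N(A,x)$. If $x=1$, the objects of each copy are cut into \emph{chunks} of $2^{e-7}$, and the remainder is not counted. Distinct $q$-admissible nodes with equal heights and congruent scales are disjoint, so the stocks are disjoint.

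A single object has size at most $\kappa$, and so does a set of $2^{e-7}$ objects in $A$. Hence, by (O3) and Lemma~\ref{lem:agents}, the weighted number of objects in the stock before rounding is at least $2^{e+a/4-q}/(44a^2)$.

\textbf{Round $0$.}
Choose the copies by Lemma~\ref{lem:oneround}. Use one extra list that counts whole bundles; this gives part (a). Also use one extra list per stock, which counts its objects multiplied by $2^{-e-q}$. A copy of $R$ has mass at most $2u(R)\le1$ in these lists. So after rounding, the number of objects in each stock is at least
\begin{equation}\label{eq:stock}
2^{e+q}\Bigl(\frac{2^{a/4-2q}}{44a^2}-C\Bigr).
\end{equation}

\textbf{Rounds $1,\dots,Q$.}
For a link of class $q$ put $b_\ell:=K\varepsilon_qy_\ell/u_{g_\ell}$. In round $q$ we decide the number $k_\ell$ of exchanges along each such link. Let $k_\ell^0$ be $b_\ell$ minus the sum of the numbers $\Lambda_\ell$ from the $q$ previous rounds. For a large enough absolute constant $K$, we have $0\le k^0_\ell\le2b_\ell$.

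Round each $k^0_\ell$ up or down to $k_\ell$ by Lemma~\ref{lem:oneround}. Each link forms a group of two options, with vectors $\dv_\ell$ and $0$, the first weighted by the fractional part of $k_\ell^0$. Use one extra list per stock, which counts the objects given up from it, multiplied by $2^{-e-q}$. Round $q$ produces numbers $\Lambda_\ell$ only for higher classes.

By (P1), (P2) and the extra lists, the exchanges require at most $CK2^{e+q}$ objects from each stock. Given $K$, fix $a_0$ so large that \eqref{eq:stock} is at least three times this bound whenever $a\ge a_0q$. Then all splitting exchanges can be performed. Each merging exchange needs at most $2^{e-7}$ objects from a single chunk, and we assign these exchanges to chunks by first fit. First fit can fail only when all chunks but one are more than half used, so it succeeds. By Lemma~\ref{lem:agents}, no owner loses value. Each object is replaced at most once, by at most $m$ objects.

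\textbf{The final load.}
We have
\[
p\cdot L\le\sum_{R\text{ chosen}}p\cdot\bigl(\one_R+\lift(\one_R)\bigr)+\sum_\ell k_\ell\;p\cdot\dv_\ell .
\]
Substitute the inequalities of Lemma~\ref{lem:oneround} for all rounds. The terms $\Lambda_\ell$ cancel by the choice of $k_\ell^0$, and class $q$ appears in at most $q$ rounds. With \eqref{eq:lift} we get
\[
p\cdot L\le p\cdot L(z)+2\Gamma(p)+\sum_qqE_q(p)+\sum_\ell b_\ell\;p\cdot\dv_\ell .
\]
The last sum is exactly the link part of $K\cost(u,y;p)$. Every $A\in\mathcal U_q$ has $\chi_q(A,u)(1-Y_q(A))_+\ge1/2$, and $\sum_qq^22^{-q/36}<\infty$. So part (b) holds for a large enough $K$. Neither requirement on $K$ depends on $a_0$.
\end{proof}

\section{Fair allocation of goods and bads}\label{sec:fair}

Each agent $i$ now has a threshold $\tau_i$. A set or multiset is \emph{acceptable} to her if it is worth at least $\tau_i$.

\subsection{Choosing the prices}

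\begin{theorem}\label{thm:core}
Consider an ordered instance with $m$ objects, in which each of the $n$ agents has a partition into $D$ acceptable bundles. The following hold for every $s\ge C\log(nm)$.

(a) For goods, all but at most $s$ agents can be assigned acceptable multisets which, for every $j$, together contain at most $nj/D+s(1+j/D)$ entries among the first $j$ positions.

(b) For bads, all agents can be assigned acceptable multisets which, for every $j$, together contain at least $nj/D-s(1+j/D)$ entries among the last $j$ positions.
\end{theorem}

\begin{proof}
For bads, let $\Phi(z;p):=p\cdot L(z)-(n/D)\sum_jp_j$. For goods, add to this $\kappa$ times the difference between $n$ and the total weight of whole bundles in $z$.

\textbf{An offer for given prices.}
We first show that for every $p\in P$ some offer $z$, valid for $u=|p|$, has $\Phi(z;p)\le0$. Call a bundle \emph{big} if $u(B)>1/2$. Cut it greedily into consecutive parts of size in $[4\kappa,5\kappa)$, and append the remainder to the last part. Call the unions of two adjacent parts its \emph{windows}. Each window has size at most $14\kappa$, each object is in at most two windows, and each run of size less than $2\kappa$ is contained in a window. There are at most $u(B)/(4\kappa)$ windows, and their total size is between $\frac32u(B)$ and $2u(B)$.

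For goods, give weight $1/D$ to each bundle that is not big, and weight $1/(4D)$ to each window. Then $\Phi(z;p)\le0$, since $u(B)/2+\kappa\le u(B)$ for every big $B$.

For bads, fix an agent and let $\alpha D$ be the total size of her big bundles, so that $\alpha\le\kappa$. Give weight $1/D$ to each of her windows. Their total weight is $\omega\le\alpha/(4\kappa)\le1/4$. Give weight $(1-\omega)/D$ to each of her other bundles. Compared with weight $1/D$ on every bundle, the windows gain size at least $\alpha/2$, while the other bundles lose size at most $\omega\kappa\le\alpha/4$. As $p=-u$, we get $\Phi(z;p)\le0$. In both cases (O1)--(O3) hold.

\textbf{The fixed point.}
Let $H(u,y,z;p):=\Phi(z;p)+K\cost(u,y;p)$. This function is continuous, convex in $(y,z)$ and affine in $p$. For $p\in P$, let $\mathcal Y(p)$ be the set of pairs $(y,z)$ that are valid for $|p|$ and have $H(|p|,y,z;p)\le C_1Q$. By Theorem~\ref{thm:plan} and the previous step, $\mathcal Y(p)$ is non-empty for a suitable absolute constant $C_1$. It is convex. The map $\mathcal Y$ has a closed graph, because (P1)--(P3) and (O1)--(O3) are closed conditions on $(u,y,z)$; this is why (P3) uses open intervals and (O3) a strict inequality.

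All plan and offer weights lie in $[0,1]$. Apply Kakutani's fixed-point theorem to
\[
(p,y,z)\longmapsto\Bigl(\operatorname*{arg\,max}_{p'\in P}H(|p|,y,z;p')\Bigr)\times\mathcal Y(p).
\]
We obtain $u$ and a pair $(y,z)$ valid for $u$, such that $H(u,y,z;p)\le C_1Q$ for \emph{all} $p\in P$.

\textbf{Conclusion.}
Apply Theorem~\ref{thm:execute}, and put $\alpha_j:=\kappa/(2+2j/D)$.

For goods, keep only the multisets that come from whole bundles. They are acceptable. If $n_0$ agents get none, then $\kappa n_0+p\cdot L\le(n/D)\sum_jp_j+CQ$ for all $p\in P$. Take $p$ equal to $\eta+\alpha_j$ on the first $j$ positions and to $\eta$ elsewhere. This vector is in $P$, and as $\eta nm\le1$, part (a) follows.

For bads, all runs are acceptable, and so is the empty set. We have $p\cdot L\le(n/D)\sum_jp_j+CQ$ for all $p\in P$. Take $p$ equal to $-\eta-\alpha_j$ on the last $j$ positions and to $-\eta$ elsewhere. As $L$ has at most $nm^2\le1/\eta$ entries, part (b) follows.
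\end{proof}

\subsection{Reducing the number of objects}

As observed by Bouveret and Lema\^itre \cite{BL}, it suffices to treat ordered instances. Sort the values of each agent separately, and take an allocation of the resulting instance. For $j=1,\dots,m$, let the holder of position $j$ pick her best remaining original object. It is worth at least her $j$-th highest value.

\begin{lemma}\label{lem:bags}
Consider an ordered instance in which each agent has a partition into $d$ acceptable bundles. By gluing objects together, one can obtain:

(a) for goods and $d\ge3$, at most $2d^2$ objects that each agent can partition into $d-2$ acceptable bundles;

(b) for bads, at most $4d^2$ objects that each agent can partition into $d+1$ acceptable bundles.
\end{lemma}

\begin{proof}
Let $N=d^2$ for goods and $N=2d^2$ for bads; we may assume $m>2N$. In this proof all values are absolute values. Call the $N$ largest objects the \emph{head} and the others the \emph{tail}. Deal the tail, from largest to smallest, cyclically into $N$ bags, and glue each bag. Fix an agent. Let $T$ be her value for the tail, and $\nu$ her value for the smallest head object. Each bag is worth at most $T/N+\nu$. Let $T_B$ be the tail value in her bundle $B$.

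\textbf{Part (a).} Dissolve two bundles, including one with at least $d$ head objects and one with $T_B\ge T/d$. In each other bundle $B$, remove the tail objects and add bags until they are worth at least $T_B-\nu$. This consumes value at most $T_B+T/N$, so the bags suffice. Then add one head object from the dissolved bundles. Place any leftovers arbitrarily.

\textbf{Part (b).} Here $T\le d|\tau_i|$ and $\nu\le d|\tau_i|/N$, so each bag is worth at most $|\tau_i|/d$. In each bundle $B$, remove the tail objects and add bags until they are worth at least $T_B$ or run out. Any remaining bags have value zero and may go anywhere. Finally, move the last bag of each bundle to one new bundle.
\end{proof}

\subsection{The guarantee for goods}

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
Let $s=O(\log n)$ be an integer that is valid in Theorem~\ref{thm:core} for up to $8n^2$ objects. For goods the share decreases with $d$, so it suffices to treat $d=n+7s+2$. If $d>2n$, the claim follows from the $1$-out-of-$(2n-2)$ guarantee of \cite{AS}. So assume $d\le2n$, and let $\tau_i$ be the $1$-out-of-$d$ MMS of agent $i$.

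Order the instance, apply Lemma~\ref{lem:bags}, and order it again. Now $m\le8n^2$, and each agent has $d_0:=n+7s$ acceptable bundles. We may assume $m\ge d_0$, as otherwise all thresholds are zero. The first $4s$ goods meet at most $4s$ bundles of each agent. So each agent can partition the other goods into $D:=n+3s$ acceptable bundles.

Apply Theorem~\ref{thm:core}(a) to these other goods. The multisets have no entry among the first $4s$ positions. For $j>4s$, their number of entries among the first $j$ positions is at most
\[
\frac{n+s}{D}(j-4s)+s\le\Bigl(1-\frac{2s}{d_0}\Bigr)j-1 .
\]
Reserve a set of goods that contains exactly $\lceil2sj/d_0\rceil$ of the first $j$ goods, for every $j$. By Hall's theorem, the entries can be matched to distinct unreserved goods at the same or earlier positions. This satisfies all but at most $s$ agents.

Deal the reserved goods, in order, cyclically into $s$ piles. Fix an agent $i$, and cap her value for each good at $\tau_i$. The capped total is at least $d_0\tau_i$, so by summation by parts the reserve is worth at least $2s\tau_i$. Each pile is worth at least $1/s$ of the reserve without its first $s$ goods, hence at least $\tau_i$. Give a pile to each remaining agent, and allocate the leftovers arbitrarily.
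\end{proof}

\subsection{The guarantee for bads}

\begin{proof}[Proof of Theorem~\ref{thm:bads}]
Let $s=O(\log n)$ be an integer that is valid in Theorem~\ref{thm:core} for up to $4n^2$ objects. Put $k:=2s+1$ and $n':=n-2k$. Choose $C$ so that $C\log n\ge5s+5$. Then $1\le d\le n-C\log n$ implies $d<n'$ and $s<n'$. Let $\tau_i$ be the $1$-out-of-$d$ MMS of agent $i$.

Order the instance, apply Lemma~\ref{lem:bags}, order it again, and add empty bundles. Each agent now has $n'$ acceptable bundles. Apply Theorem~\ref{thm:core}(b) to $n'$ of the agents, with $D=n'$. Their multisets have at least $j-s-sj/n'$ entries among the last $j$ positions.

Reserve a set of bads that contains exactly $\min(j,\,s+\lceil sj/n'\rceil)$ of the last $j$ bads, for every $j$. By Hall's theorem, the unreserved bads can be matched to distinct entries at the same or later positions. This allocates them acceptably among the $n'$ agents.

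For any agent $i$, a single bad is worth at least $\tau_i$, and all bads together are worth at least $n'\tau_i$. By summation by parts, the reserve is worth at least $(s+1)\tau_i+s\tau_i=k\tau_i$. Give its $k$ worst bads to $k$ of the remaining agents, one each. Deal the rest, from worst to best, cyclically to the other $k$ agents. Each bad dealt is no worse than the average of the $k$ bads before it, so each of these agents gets value at least $\tau_i$.
\end{proof}

\section{Extensions and open problems}

This paper proves upper bounds only. By \cite{Farhat}, the slack for goods cannot be bounded by a constant, but we do not prove a matching logarithmic lower bound.

Our proof uses a fixed point and exact minimisation of a potential, so it does not give an efficient algorithm.

\begin{open}
Given the agents' MMS partitions, can the allocations of Theorems~\ref{thm:goods} and~\ref{thm:bads} be found in polynomial time?
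\end{open}

Because of the constants, the linear bounds of \cite{HSS,AGST,GHS} remain better for moderate $n$.

\begin{open}
Do the two theorems hold with a small explicit constant $C$?
\end{open}

\appendix
\section{Related techniques}\label{sec:related}

\textbf{Fair division.}
The framework of prefix loads, iterated rounding and a final step for a few remaining agents is that of Feige and Grinberg \cite{FG}. When all MMS bundles have a bounded number of objects, such rounding already loses only $O(\log n)$; see also the bound of Farhat \cite{Farhat} for triples. The work in the present paper goes into bundles with many objects of many different sizes.

\textbf{Bin packing.}
The step from $\log^2n$ to $\log n$ parallels the step from Karmarkar and Karp \cite{KK} to Hoberg and Rothvoss \cite{HR}. The idea of treating many similar small objects as one large object, and of gaining from objects that are spread out, comes from the latter work. There, all bins agree on the size of a glued object. Agents with different valuations do not, and the links of Section~\ref{sec:plans} take the place of gluing.

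\textbf{Discrepancy.}
In Lemma~\ref{lem:round}, keeping large constraints exact goes back to Beck and Fiala \cite{BF}, and merging intervals to Bohus \cite{Bohus}. The quadratic term in the exponent follows Bansal, Dadush and Garg \cite{BDG}. Controlling the top eigenvalue of a weighted Gram matrix is the idea of Guo, Fang and Lu \cite{GFL}; see also \cite{Bansal}. The lemma combines these tools.

\textbf{Other tools.}
The counting step in Lemma~\ref{lem:walk} is a mass-transport argument. The choice of prices in Theorem~\ref{thm:core} follows the usual proof that competitive equilibria exist.

\end{document}
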